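\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts,theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\MAP}{\mathbf{Map}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\Spec}{\mathbf{Spec}\,}
\newcommand{\tp}{\mathsf{t}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\pf}{\noindent\textbf{Proof.} }
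\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}

\begin{document}

\title{\textbf{Shifted Symplectic Structures over the Integers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pantev, To\"en, Vaqui\'e and Vezzosi proved that, in characteristic zero, the derived moduli stacks of perfect complexes on Calabi--Yau varieties, of flat perfect complexes, and of local systems on oriented manifolds are shifted symplectic. We study this theorem over an arbitrary commutative ring. For any oriented stack $X$, the trace pairing on $\Perf(X)$ comes from a shifted symplectic form if and only if a $2$-torsion \emph{Wu class} of $X$ vanishes. In positive dimension it follows that the de Rham and Betti statements hold over every ring. The Calabi--Yau statement holds over every ring without $2$-torsion, and over every field with exactly one exception, the non-classical Enriques surfaces in characteristic $2$. We also prove the non-commutative version, for smooth and proper Calabi--Yau categories of dimension $d\geq 1$ with no Hochschild homology below degree $-d$, over any noetherian ring in which $2$ is invertible.
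\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper is about the existence of shifted symplectic structures over a general base ring. In characteristic zero, Pantev, To\"en, Vaqui\'e and Vezzosi \cite[Theorem 0.1]{ptvv} constructed such structures on three families of moduli stacks of perfect complexes. All of them are obtained by integrating one $2$-shifted symplectic form, the class $\ch_2$ on the stack $\Perf$. Fu \cite{fu} has constructed this form in odd characteristic. An integral statement cannot be reached in this way, because $\Perf$ is not symplectic unless $2$ is invertible (Proposition \ref{point}). The conclusion nevertheless survives.

\begin{thm}\label{A}
Let $k$ be a commutative ring and $d\geq 1$. Schemes below are smooth and proper over $k$, with geometrically connected fibers of dimension $d$.
\begin{enumerate}
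\item Let $X$ be such a scheme, with $\omega_{X/k}\simeq\OO_X$. Then $\Perf(X)$ is $(2-d)$-shifted symplectic in each of the following cases: $2$ is not a zero divisor in $k$; $H^1(\OO)=0$ on the fibers of characteristic $2$; $k$ is regular and $d\neq 2$.

If $k$ is a field, $\Perf(X)$ is $(2-d)$-shifted symplectic if and only if $X$ is not an Enriques surface. The exception occurs only in characteristic $2$.
\item For any $k$ and any such scheme $Y$, the derived stack of perfect complexes with flat connection on $Y$ is $2(1-d)$-shifted symplectic.
\item For any $k$ and any closed oriented topological $d$-manifold $M$, the derived stack of perfect complexes of local systems on $M$ is $(2-d)$-shifted symplectic.
\end{enumerate}
\end{thm}

\begin{center}\textbf{Existence results}\end{center}

Closed forms are defined by the Hodge filtration on completed derived de Rham cohomology. A $2$-form has an underlying pairing on the tangent complex, its \emph{polarization}, and a closed $2$-form is symplectic when this pairing is perfect.

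Let $X$ be a derived stack with an orientation $[X]:C(X,\OO)\to k[-d]$ (Definition \ref{or}). The tangent complex of $\Perf(X)=\MAP(X,\Perf)$ at $E$ is $C(X,\End E)[1]$. It carries the perfect \emph{trace pairing} $\tp_X(x,y)=[X]\Tr(xy)$. Put $T=C(X,\OO)[1]$. We define the \emph{Wu class}
$$w(X)\in H^{2-d}(\Sym^2T^\vee)$$
as the image of the value of $\tp_X$ at the point $\OO_X$. It is killed by $2$.

\begin{thm}\label{B}
Let $k$ be any commutative ring and $X$ an oriented derived stack of degree $d$. The following are equivalent.
\begin{enumerate}
\item $w(X)=0$.
\item $\tp_X$ is the polarization of a $2$-form on $\Perf(X)$.
\item $\tp_X$ is the polarization of a $(2-d)$-shifted symplectic form on $\Perf(X)$.
\end{enumerate}
\end{thm}

Thus closedness is never obstructed, and the only obstruction is visible at one point. The proof follows the identity $\ch_2=-c_2+c_1^2/2$. The first term is integral. The second is not, but after integration over $X$ it can be replaced by a divided square of $c_1$, as soon as $w(X)=0$. Theorem \ref{A} then rests on vanishing results for $w(X)$, and on a separate study of surfaces.

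For a dg-category there is no universal class to integrate. The known construction projects a class in negative cyclic homology onto its part of weight $2$, and the weight decomposition is not available away from characteristic zero. We use topological cyclic homology to get around this.

\begin{thm}\label{C}
Let $k$ be a noetherian ring in which $2$ is invertible, and $d\geq 1$. Let $\CC$ be a smooth and proper dg-category over $k$ with $\HH_i(\CC)=0$ for $i<-d$. Let $\tr:\HH(\CC)\to k[-d]$ be a map such that all the pairings
$$\CC(x,y)\otimes\CC(y,x)\to\HH(\CC)\to k[-d]$$
are perfect. Then the moduli stack $\mathcal{M}_\CC$ of objects of $\CC$ has a $(2-d)$-shifted symplectic form with polarization $\tr(xy)$.
\end{thm}

Over a field, the condition on $\HH_i$ says that the Calabi--Yau category $\CC$ has no negative Hochschild cohomology.

\begin{center}\textbf{Open questions}\end{center}

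Two points are not settled here. We do not know whether a smooth Calabi--Yau family of dimension at least $3$, over a non-regular base with $2$-torsion, can have $w(X)\neq 0$. We also do not know the analog of Theorem \ref{B} for dg-categories at the prime $2$, or whether the condition on $\HH_i$ in Theorem \ref{C} can be removed.

\begin{center}\textbf{Related works}\end{center}

In characteristic zero, the mapping stack theorem of \cite{ptvv} has been extended to relative and non-geometric stacks by Calaque and Safronov \cite{cs}. Proposition \ref{forms} is a characteristic-free version of their description of forms, and Proposition \ref{aksz} follows the proof of \cite[Theorem 2.5]{ptvv}. Over a field of characteristic zero, Theorem \ref{C} is a case of the theorem of Brav and Dyckerhoff \cite{bd}, anticipated in \cite{ptvv}.

The definition of shifted symplectic structures used here was proposed, for $\ZZ_{(p)}$-algebras with $p$ odd, by Moulinos, Robalo and To\"en \cite[\S 6.1]{mrt}. The closest earlier result is that of Fu \cite{fu}: $\Perf$ is $2$-shifted symplectic over $\mathbb{F}_p$-algebras with $p>2$, and hence $\Perf(X)$ is $(-1)$-shifted symplectic for a Calabi--Yau threefold in odd characteristic. For such base rings Theorems \ref{A} and \ref{B} are essentially due to Fu. Our contribution is the treatment of general rings, above all at the prime $2$, together with Theorem \ref{C}.

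Several tools are taken from elsewhere. The filtration on negative cyclic homology is Antieau's \cite{an} (see also \cite{mrt,ra}). Divided powers on the Hodge filtration are studied in \cite{ra,ma}; we prove directly the case we need. Left Kan extension of $K$-theory from smooth algebras is due to Bhatt and Lurie \cite[Appendix A]{ehksy}. Lemma \ref{rational} adapts Goodwillie's nil-invariance theorem \cite{go}.

\bigskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item An \emph{algebra} is a simplicial commutative $k$-algebra. Polynomial algebras are finitely generated. Cotangent complexes and Hochschild homology are relative to $k$.
\item Tensor operations, limits, colimits and completions are derived. We write $\pi_i=H^{-i}$. An object is \emph{$m$-connective} if $\pi_i=0$ for $i<m$, and \emph{$m$-truncated} if $\pi_i=0$ for $i>m$.
\item We write $X_A=X\times\Spec A$, and $C(X,E)$ for derived global sections. The symmetry of $N\otimes N$ is $\sw$.
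\item A derived stack $Y$ \emph{has a perfect cotangent complex} if there is a perfect $\LL_Y$ such that, naturally in $x\in Y(A)$ and in the connective $A$-module $M$, the fiber of $Y(A\oplus M)\to Y(A)$ at $x$ is $\Map(x^*\LL_Y,M)$. No representability is assumed.
\end{itemize}

\section{Definitions and first properties}

This section contains the linear algebra needed at the prime $2$, the definition of forms, and an operation on closed $1$-forms.

\subsection{Derived exterior squares}

The functors $\otimes^2$, $\wedge^2$, $\Sym^2$ and
$$\wedge^2_hN:=(N\otimes N\otimes\mathrm{sgn})_{h\Sigma_2}$$
on finite projective modules, and the transformations between them, extend uniquely to $2$-excisive functors on perfect complexes. They extend further to all complexes, where they preserve sifted colimits (\cite[\S 2]{bgmn}, \cite[\S 4.2]{ra}). They preserve $m$-connective objects for $m\geq0$. We have maps $N\otimes N\to\wedge^2_hN\to\wedge^2N$, and a fiber sequence
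\begin{equation}\label{seq}
\wedge^2N\xrightarrow{\ \pol\ }N\otimes N\longrightarrow\Sym^2N,\qquad \pol(x\wedge y)=x\otimes y-y\otimes x.
\end{equation}
For $T$ perfect, the dual of $T\otimes T\to\wedge^2T$ is $\pol$ for $T^\vee$, by uniqueness of the extension. So a pairing $s:T\otimes T\to k[n]$ is of the form $\pol(q)$ if and only if it factors through $\wedge^2T$. This holds for every pairing of the form $\beta-\sw\beta$.

Let $\Delta(N)$ be the fiber of $\wedge^2_hN\to\wedge^2N$. For a discrete module $H$, let $H^{(1)}$ be its underived base change along $k\to k/2k$, $a\mapsto a^2$.

\begin{lem}\label{delta}
The functor $\Delta$ is exact. If $N$ is $m$-connective, $m\in\ZZ$, then so is $\Delta(N)$, and $\pi_m\Delta(N)=(\pi_mN)^{(1)}$. For $N$ free, the class of $x\in N$ maps to that of $x\otimes x$ in $\pi_0\wedge^2_hN$.
\end{lem}
\pf The map $\wedge^2_h\to\wedge^2$ is the identity on the cross effect $N\otimes N'$. Hence $\Delta$ is exact, and it preserves all colimits. As $\wedge^2k=0$, the complex $\Delta(k)=\wedge^2_hk$ is connective with $\pi_0=k/2k$, and the endomorphism $a$ of $k$ acts on it by $a^2$. The lemma follows by taking colimits and shifts. \epf

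\subsection{Forms, closed forms and polarizations}

For a polynomial algebra, let $\Omega^{[p,m]}$ be the part of the de Rham complex in cohomological degrees $p,\dots,m$. Extend it to all algebras by left Kan extension, and put
$$\DR^{\geq p}(A)=\lim_m\Omega^{[p,m]}(A),\qquad \DR^{\geq p}(Y)=\lim_{\Spec A\to Y}\DR^{\geq p}(A),\qquad \DR=\DR^{\geq0}.$$
A \emph{closed $p$-form of degree $n$} on $Y$ is an element of $H^{n+p}(\DR^{\geq p}(Y))$. It has an underlying class in $H^n(\lim\wedge^p\LL_A)$.

\begin{prop}\label{forms}
Let $Y$ have a perfect cotangent complex, and let $Q$ be one of $\mathrm{id}$, $\otimes^2$, $\wedge^2$. Then $C(Y,Q(\LL_Y))\to\lim_{\Spec A\to Y}Q_A(\LL_A)$ is an equivalence.
\end{prop}
\pf Let $\mathcal{J}$ be the category of tuples $(A,x,M,v)$, with $x\in Y(A)$, $M$ a connective $A$-module and $v:x^*\LL_Y\to M$. The functor $(A,x)\mapsto(A,x,\LL_A,dx)$ has a right adjoint, which sends $(A,x,M,v)$ to the corresponding point of $Y(A\oplus M)$. The target of our map is therefore $\lim_{\mathcal J}Q_A(M)$. The projection $(A,x,M,v)\mapsto(A,x)$ is a cartesian fibration, so this limit can be taken first along the fibers. It remains to see that, for a bounded below $A$-module $L$,
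$$Q(L)\simeq\lim_{L\to M,\ M\text{ connective}}Q(M).$$
Let $L$ be $(-m)$-connective, and argue by induction on $m$. The case $m=0$ is clear. For $m>0$, choose a free module $P$ and a map $P[-m]\to L$ which is surjective on $\pi_{-m}$. Let $L'$ be its cofiber and $L^\bullet$ the \v{C}ech conerve of $L\to L'$. All terms of $L^\bullet$ are $(1-m)$-connective. For $M$ connective, $\Map(L',M)\to\Map(L,M)$ is surjective on $\pi_0$, so $\Map(L,M)=|\Map(L^\bullet,M)|$. By induction the limit is $\mathrm{Tot}\,Q(L^\bullet)$. The partial totalizations are limits of $Q$ over punctured strongly cocartesian cubes. As $Q$ is $2$-excisive, they equal $Q(L)$ from the second on. \epf

\begin{df}
Let $Y$ have a perfect cotangent complex. The \emph{polarization} $\pol(\omega)$ of a (closed) $2$-form of degree $n$ is its image in $H^n(Y,\LL_Y\otimes\LL_Y)$. A closed $2$-form of degree $n$ is \emph{$n$-shifted symplectic} if its polarization is a perfect pairing on $\mathbb{T}_Y=\LL_Y^\vee$.
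\end{df}

For derived Artin stacks in characteristic zero, this is the definition of \cite{ptvv}.

\subsection{The divided square of a closed $1$-form}

Since $\wedge^2_h(N[1])=(N\otimes N)_{h\Sigma_2}[2]$, the product of forms is a map $\wedge^2_h(\DR^{\geq1}[1])\to\DR^{\geq2}[2]$. Here exterior powers are taken over $k$.

\begin{prop}\label{mu}
Naturally in the derived stack $Y$, the product factors through a map
$$\mu:\wedge^2(\DR^{\geq1}(Y)[1])\longrightarrow\DR^{\geq2}(Y)[2],$$
which induces the wedge product on underlying forms.
\end{prop}
\pf We work first with functors on polynomial algebras. Fix $m\geq1$ and, for $i\geq 1$, put
$$S^i=\Delta(\Omega^{[i,m]}[1]),\qquad R^i=\Omega^{[2i,m+1]}[2].$$
The product restricts to a map of filtered objects $\theta:S\to R$. The spectrum of all filtered maps is a finite extension of the mapping spectra from $S^i/S^{i+1}=\Delta(\Omega^i)[1-i]$ to $R^i$. The source is $(1-i)$-connective and the target is $(2-2i)$-truncated, so the $i$-th of these spectra is $(1-i)$-truncated. The space of filtered maps is therefore discrete, and a map is determined by the induced homomorphism $\pi_0\Delta(\Omega^1)\to\Omega^2$. For $\theta$ this homomorphism is $x\mapsto x\wedge x=0$, by Lemma \ref{delta}.

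Hence $\theta$ has a unique null-homotopy, and we obtain $\wedge^2(\Omega^{[1,m]}[1])\to\Omega^{[2,m+1]}[2]$. For $m=1$ this is the wedge product. The mapping spaces remain discrete when source and target use different values of $m$, so these maps are compatible as $m$ varies. Now left Kan extend, using that $\wedge^2$ preserves sifted colimits. Finally take the limit over $m$ and over $\Spec A\to Y$, using the canonical map $\wedge^2\lim\to\lim\wedge^2$. \epf

\section{Existence of integral symplectic structures}

We begin with integration along an oriented stack, and with an integral closed $2$-form on $\Perf$. We then prove Theorem \ref{B}, the vanishing criteria for the Wu class, and Theorem \ref{C}.

\subsection{Mapping stacks}

\begin{df}\label{or}
An \emph{oriented stack of degree $d$} is a derived stack $X$ with a map $[X]:C(X,\OO)\to k[-d]$ such that, for every algebra $A$ and every perfect complex $E$ on $X_A$:
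\begin{enumerate}
\item $C(X_A,E)$ is perfect, and $C(X_A,E)\otimes_AM\simeq C(X_A,E\otimes_AM)$ for all $A$-modules $M$;
\item the induced pairing $C(X_A,E)\otimes_AC(X_A,E^\vee)\to A[-d]$ is perfect.
\end{enumerate}
\end{df}

The $\OO$-compact and $\OO$-oriented stacks of \cite{ptvv} satisfy these conditions. We fix such an $X$ and write $C=C(X,\OO)$.

\begin{prop}\label{aksz}
If $F$ has a perfect cotangent complex, so does $\MAP(X,F)$, with tangent complex $C(X_A,f^*\mathbb{T}_F)$ at $f:X_A\to F$. There are maps, natural in $F$,
$$\kappa:\DR^{\geq p}(F)\longrightarrow C\otimes\DR^{\geq p}(\MAP(X,F)).$$
On underlying $1$-forms and on polarizations, $\kappa$ is given by applying $C(X_A,f^*-)$. In particular $\int_X:=([X]\otimes\mathrm{id})\kappa$ takes $n$-shifted symplectic forms to $(n-d)$-shifted symplectic forms.
\end{prop}
\pf The space of extensions of $f$ to $X_{A\oplus M}$ is $\Map(f^*\LL_F,\OO\otimes_AM)$. By condition (1) it is the space underlying $C(X_A,f^*\mathbb{T}_F)\otimes_AM$. This gives the first claim.

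For polynomial algebras, and hence for all algebras, there is a projection $\Omega^{[p,m]}(B\otimes A)\to B\otimes\Omega^{[p,m]}(A)$. Pull back along $f$, project, and take the limit over $\Spec B\to X$. By (1) the result lies in $C\otimes\Omega^{[p,m]}(A)$. As $C$ is perfect, the limit over $m$ and $f$ defines $\kappa$.

As $B$ varies, the composites $f^*\LL_F\to\LL_{B\otimes A}\to B\otimes\LL_A$ form an element of $C(X_A,f^*\mathbb{T}_F)\otimes_A\LL_A$. By the first paragraph this is the derivative of $\Spec A\to\MAP(X,F)$. Together with Proposition \ref{forms}, this describes $\kappa$ on $1$-forms and on polarizations. The last claim follows from (2). \epf

\subsection{A closed $2$-form on $\Perf$}

We recall the filtration of \cite{an}. Let $A$ be smooth, with normalized Hochschild complex $(CH_*,b,B)$, and let $u$ have homological degree $-2$. Put
$$\Fil^i\HC^-(A)=\prod_{j\geq0}u^j\,\tau_{\geq i+j}CH_*\ \subset\ (CH_*[[u]],\,b+uB)=\HC^-(A).$$
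By the Hochschild--Kostant--Rosenberg theorem, $\Fil^i/\Fil^{i+1}\simeq\DR^{\geq i}[2i]$. For general $A$, left Kan extend from polynomial algebras modulo $u^m$, and take the limit over $m$. This does not change the value on smooth algebras. Put $G_i=\HC^-/\Fil^i$. By construction,
\begin{equation}\label{G}
G_i\text{ is a limit of finite extensions of }\wedge^a\LL[a-2j],\qquad j\geq0,\quad 0\leq a<i+j.
\end{equation}
In particular $G_i$ is a Zariski sheaf, and it is $(i-1)$-truncated on smooth algebras.

For $r=1,2$, the chain maps $a_0\otimes\dots\otimes a_r\mapsto a_0\,da_1\otimes\dots\otimes da_r$ extend to natural maps
$$b_r:\HH(A)\longrightarrow\LL_A^{\otimes r}[r].$$
We use the same notation for their composites with $\HC^-\to\HH$. On $\Fil^2\HC^-$, the map $b_1$ is null, and $b_2$ is the projection to $\DR^{\geq2}[4]$ followed by polarization. Indeed, it is enough to check this on $\tau_{\geq2}\HH$ of polynomial algebras, hence on $\pi_2$, where $da\wedge da'$ is represented by $1\otimes a\otimes a'-1\otimes a'\otimes a$.

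Let $K$ be connective $K$-theory, and $\ch:K\to\TC\to\HC^-$ the Chern character given by the cyclotomic trace. The image of $\ch(E)$ in Hochschild homology is the trace of $\mathrm{id}_E$. The next lemma is the usual Atiyah class formula, which has no denominators before passing to exterior powers.

\begin{lem}\label{at}
Let $\CC$ be a dg-category, and $E$ a perfect $\CC\otimes A$-module with Atiyah class $a_E:E\to E\otimes_A\LL_A[1]$. Up to a universal sign, and naturally in $(A,E)$, we have $(\mathrm{id}\otimes b_r)\ch(E)=\Tr(a_E^r)$ in $\HH(\CC)\otimes\LL_A^{\otimes r}[r]$.
\end{lem}
\pf The formula for $b_r$, read on the bar resolution, defines a map of $A$-bimodules $\alpha_r:A\to\LL_A^{\otimes r}[r]$. The map $b_r$ is the composite
$$\HH(A)\xrightarrow{\alpha_r}\HH(A;\LL_A^{\otimes r}[r])\to\LL_A^{\otimes r}[r].$$
Up to sign, $\alpha_1$ classifies the first neighborhood of the diagonal and $\alpha_2$ is its Yoneda square. So $E\otimes_A\alpha_r=\pm a_E^r$. The trace $\Hom(E,E\otimes_AN)\to\HH(\CC)\otimes\HH(A;N)$ is natural in the bimodule $N$. Apply this to $\alpha_r$ and $\mathrm{id}_E$. \epf

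The tangent complex of $\Perf$ at $E$ is $\End(E)[1]$, and $a_E$ is the derivative of the classifying map \cite{tv}. By Proposition \ref{forms}, $b_1\ch$ and $b_2\ch$ are thus, up to sign, the tensors $\Tr(x)$ and $\Tr(xy)$. We fix the sign of the trace pairing by putting $\tp:=b_2\ch$. We also write $\tp$ for its restriction to $B\Gm\subset\Perf$.

\begin{prop}\label{sigma}
There are a morphism $\det:\Perf\to B\Gm$ with derivative $\Tr$, and a closed $2$-form $\sigma$ of degree $2$ on $\Perf$, such that $\pol(\sigma)=\tp-\det^*\tp$.
\end{prop}
\pf By base change we may take $k=\ZZ$. We view $K$ as a functor to spaces. It is left Kan extended from smooth algebras \cite[Appendix A]{ehksy}. So maps out of $K$, and homotopies between them, can be constructed on smooth algebras.

There we have $\rho=(\mathrm{rk},\det):K\to\underline{\ZZ}\times B\Gm$, with the section $e(r,L)=[L]+(r-1)[\OO]$. A local ring has $K_0=\ZZ$ and $K_1$ equal to its units, so $\rho$ is the $1$-truncation of the Zariski sheaf associated with $K$. As $G_2$ is a $1$-truncated sheaf, the map $K\to\Omega^\infty G_2$ induced by $\ch$ factors through $\rho$. It is therefore unchanged by composition with $e\rho$. It follows that $\ch-\ch\circ e\rho$ lifts to a map
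$$K\longrightarrow\Omega^\infty\Fil^2\HC^-.$$
Extend $\rho$ and this lift to all algebras and restrict them along $\Perf\to K$. Let $\sigma$ be the image of the lift in $\DR^{\geq2}[4]$. Both $b_1$ and $b_2$ kill $\ch(\OO)$, which is pulled back from $\Spec\ZZ$. Applying $b_2$ to the lift gives $\pol(\sigma)=\tp-\det^*\tp$. Applying $b_1$ gives $\Tr-\det^*\Tr=0$, which identifies the derivative of $\det$. \epf

\subsection{The Wu class}

Let $X$ be oriented of degree $d$, and put $T=C[1]$. Applying $C(X_A,-)$ and $[X]$ to $\tp$ gives the perfect pairing $\tp_X$ on $\Perf(X)$. Its value at $\OO_X$ is, up to sign, the shifted cup product
$$s:T\otimes T\longrightarrow k[2-d].$$

\begin{df}
The \emph{Wu class} $w(X)$ is the image of $s$ in $H^{2-d}(\Sym^2T^\vee)$.
\end{df}

By (\ref{seq}), $w(X)=0$ if and only if $s=\pol(q)$ for some $q\in H^{2-d}(\wedge^2T^\vee)$. The class commutes with base change. It is killed by $2$, because $2s=s-\sw s$.

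\medskip
\noindent\textbf{Proof of Theorem \ref{B}.} Clearly (3) implies (2). Restriction to the point $\OO_X$ shows that (2) implies (1).

For the remaining implication, let $\Pic(X)=\MAP(X,B\Gm)$. Its tangent complex is $T\otimes\OO$, and $\tp_X$ restricts to the constant pairing $s$ on it. The multiplicative closed form $dz/z$ on $\Gm$ defines a class $c_1\in H^2(\DR^{\geq1}(B\Gm))$. Up to sign, its underlying $1$-form is the trivialization $\mathbb{T}_{B\Gm}\simeq\OO[1]$. We regard $\kappa(c_1)$ as a map
$$c:T^\vee\longrightarrow\DR^{\geq1}(\Pic(X))[1].$$
By Proposition \ref{aksz} it lifts, up to sign, the trivialization $T^\vee\otimes\OO\simeq\LL_{\Pic(X)}$. For any $q\in H^{2-d}(\wedge^2T^\vee)$, Proposition \ref{mu} gives a closed $2$-form $\mu(\wedge^2c)(q)$ of degree $2-d$ on $\Pic(X)$. Its polarization is the constant pairing $\pol(q)$. Put
$$\omega_q:=\int_X\sigma+{\det}^*\mu(\wedge^2c)(q).$$
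This is a closed $2$-form of degree $2-d$ on $\Perf(X)$. By Propositions \ref{aksz} and \ref{sigma},
\begin{equation}\label{omega}
\pol(\omega_q)=\tp_X+{\det}^*(\pol(q)-s).
\end{equation}
If $w(X)=0$, choose $q$ with $\pol(q)=s$. Then $\pol(\omega_q)=\tp_X$, and $\omega_q$ is symplectic. \epf

\begin{rmk}
When $2$ is invertible, $\pol$ is split injective, so $q$ is unique and $\omega_q$ is canonical. In general the only choice made is that of $q$.
\end{rmk}

Call $X$ \emph{connected} if $H^{<0}(C\otimes k')=0$ and $H^0(C\otimes k')=k'$ for every residue field $k'$ of $k$.

\begin{prop}\label{van}
Let $X$ be connected and oriented of degree $d\geq1$. Then $w(X)=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $2$ is not a zero divisor in $k$.
\item[(b)] $H^1(C\otimes k')=0$ for all residue fields $k'$ of characteristic $2$.
\item[(c)] $d\neq2$, and either $k$ is regular or $H^{d-1}(C)$ is projective.
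\end{enumerate}
\end{prop}
\pf By duality, $C\otimes k'$ lies in degrees $[0,d]$, and $[X]$ is an isomorphism on its $H^d$. So the fiber $C'$ of $[X]$ is $(1-d)$-connective, and $C\simeq C'\oplus k[-d]$. The module $H=H^{d-1}(C')=H^{d-1}(C)$ is finitely presented, and its fiber at $k'$ is dual to $H^1(C\otimes k')$.

If $d=1$ then $T=k[1]\oplus k$. For degree reasons $s$ has only its two off-diagonal components, so it has the form $\beta-\sw\beta$ and $w(X)=0$. Assume from now on that $d\geq2$.

As $C$ is an $E_\infty$-algebra, $s$ extends to $s_h:\wedge^2_hT\to k[2-d]$. Let $\theta$ be the restriction of $s_h$ to $\Delta(T)$. It need not vanish, so we shall change $s_h$ without changing $s$. By Lemma \ref{delta}, the restriction of $\theta$ to $\Delta(C'[1])$ is the same thing as a linear map $\theta':H^{(1)}\to k$.

We claim that $\theta'$ factors through $P^{(1)}$ for some map from $H$ to a finite projective module $P$, with $P=0$ in cases (a) and (b). In case (a), $\theta'=0$ since $2H^{(1)}=0$. In case (b), $H^{(1)}=0$ by Nakayama's lemma. If $H$ is projective, take $P=H$. If $k$ is regular we may assume that it is a domain, and by (a) that it has characteristic $2$. Its Frobenius is then flat, so $\Hom(H^{(1)},k)=\Hom(H,k)^{(1)}$. Thus $\theta'=\sum_{i=1}^ra_iy_i^{(1)}$ with $a_i\in k$ and $y_i:H\to k$, and we take $(y_i):H\to P=k^r$.

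It follows that $\theta=\theta''\circ\Delta(f)$ for some $\theta''$, where
$$f:T\longrightarrow T'':=k[1-d]\oplus P[2-d].$$
The dual $N$ of $T''$ is $m$-connective, with $m=d-1$ if $P=0$, and $m=d-2$, $d\geq3$, otherwise. In both cases $m>d-3$ and $2m>d-2$. The obstruction to extending $\theta''$ to a map $s_h'':\wedge^2_hT''\to k[2-d]$ lies in $\pi_{d-3}\wedge^2N=0$. The pairing underlying such an extension lies in $\pi_{d-2}(N\otimes N)=0$. Therefore $s_h-s_h''\circ\wedge^2_h(f)$ still extends $s$, and it vanishes on $\Delta(T)$. Hence $s$ factors through $\wedge^2T$. \epf

\subsection{Calabi--Yau categories}

Let $k$, $\CC$, $d$ and $\tr$ be as in Theorem \ref{C}. The stack $\mathcal{M}_\CC$ sends $A$ to the space of perfect $\CC\otimes A$-modules. It commutes with filtered colimits and has perfect tangent complex $\End(E)[1]$, see \cite{tv}. Forms on it can therefore be constructed on the category $\mathcal{A}$ of homotopically finitely presented algebras.

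The complex $\HH(\CC)[d]$ is connective, so $\tr$ factors through its $\pi_0$ and is $S^1$-invariant. Composing with the Chern character gives a natural map of spectra
$$\xi:K(\CC\otimes A)[d]\longrightarrow\HC^-(A).$$

\begin{prop}\label{lift}
As a natural transformation on $\mathcal{A}$, $\xi$ lifts to $\Fil^1\HC^-$.
\end{prop}

On smooth algebras this is clear, as the source is $1$-connective and $G_1$ is $0$-truncated. We shall reduce to formal completions of affine spaces, one prime at a time.

Let $\mathcal{P}$ be the category of pairs $(P,Z)$, with $P$ polynomial and $Z\subset\Spec P$ a closed subset. A morphism $(P,Z)\to(P',Z')$ is a map $P\to P'$ that sends $Z'$ into $Z$. Let $h_{P,Z}(A)$ be the space of maps $P\to A$ whose image lies in $Z$. If $f_1,\dots,f_r$ define $Z$, then $h_{P,Z}=\mathrm{colim}_n\Map(P_n,-)$, where
$$P_n=P\otimes_{\ZZ[z_1,\dots,z_r]}\ZZ[z_1,\dots,z_r]/(z_1^n,\dots,z_r^n),\qquad z_i\mapsto f_i.$$
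For a functor $G$ from $\mathcal{A}$ to spectra, let $\widehat G(P,Z)=\lim_nG(P_n)$ be its value on $h_{P,Z}$. The transition maps $\LL_{P_{2n}/P}\to\LL_{P_n/P}$ are null, and $P$ is noetherian. Hence
\begin{equation}\label{disc}
\widehat{\wedge^a\LL}(P,Z)=\Omega^a_P\otimes_PP^\wedge_{(f_1,\dots,f_r)}.
\end{equation}
This is a finite module over a noetherian ring. So it is discrete, and so are its $p$-completions.

Fix a prime $p$, and put $\Phi(A)=\TC(\CC\otimes A)^\wedge_p[d]$. Its truncations will be written $\Phi_{\geq1}$ and $\Phi_{\leq0}$. The functor $\THH$ is symmetric monoidal from $k$-linear categories to cyclotomic $\THH(k)$-modules \cite{amn}. So $\Theta=\THH(\CC)[d]$ is a perfect $\THH(k)$-module, and
$$\Phi(A)=\TC(\Theta\otimes_{\THH(k)}\THH(A))^\wedge_p.$$
Since $\Theta$ is bounded below and $\Theta\otimes_{\THH(k)}k=\HH(\CC)[d]$ is connective, $\Theta$ is connective. We use two facts from \cite[Lemma 2.5, Theorem 2.7]{cmm}: the functor $\TC^\wedge_p$ lowers connectivity by at most one, and $\TC/p$ commutes with colimits of connective cyclotomic spectra. In particular $\Phi/p$ preserves sifted colimits.

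\begin{lem}\label{nil}
If $A\to A'$ is a square-zero extension by a connective module $M$, the fiber of $\Phi(A)\to\Phi(A')$ is $1$-connective. For $A\in\mathcal A$ we have $\Phi_{\leq0}(A)\simeq\Phi_{\leq0}((\pi_0A)_{red})$.
\end{lem}
\pf Filter $A$ by $0\to M\to A$. Then $\THH(A)$ is a filtered cyclotomic spectrum: its Frobenius maps $\Fil^n$ to $(\Fil^{pn})^{tC_p}$ \cite[\S 3, Appendix A]{ammn}. In the cyclic bar construction, $\Fil^n$ vanishes in simplicial degrees below $n-1$. So $W^n=\Theta\otimes_{\THH(k)}\Fil^n\THH(A)$ is $(n-1)$-connective. The fiber in the statement is $\TC(W^1)^\wedge_p$.

The spectrum $\TC(W^3)^\wedge_p$ is $1$-connective. For $n=1,2$, the Frobenius of $W=W^n/W^{n+1}$ is null, because $pn\geq n+1$. By the formula of \cite{ns}, $\TC(W)^\wedge_p$ is then the completed fiber of the canonical map $W^{hS^1}\to W^{tS^1}$. This is $(W_{hS^1}[1])^\wedge_p$, which is $1$-connective. The first claim follows.

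The map $\THH(A)\to\THH(\tau_{\leq1}A)$ has $2$-connective fiber, so $\Phi_{\leq0}(A)\simeq\Phi_{\leq0}(\tau_{\leq1}A)$. Finally, $\tau_{\leq1}A\to(\pi_0A)_{red}$ is a finite composite of square-zero extensions. \epf

\begin{lem}\label{retract}
The space of natural transformations $\Phi_{\geq1}\to(G_1)^\wedge_p$ on $\mathcal{A}$ is contractible.
\end{lem}
\pf Write $G=(G_1)^\wedge_p$. By (\ref{G}) and (\ref{disc}), $\widehat G$ is $0$-truncated. The maps $P_{n+1}\to P_n$ are composites of square-zero extensions, so by Lemma \ref{nil} they are surjective on $\pi_1\Phi$. Hence $\widehat{\Phi_{\geq1}}$ is $1$-connective, and $\Map(\widehat{\Phi_{\geq1}},\widehat G)$ is contractible.

The functor $G\mapsto\widehat G$ has a left adjoint $H\mapsto H_!$, where $H_!(A)$ is the colimit of $H(P,Z)$ over all triples $(P,Z,x)$ with $x\in h_{P,Z}(A)$. Take
$$H(P,Z)=\mathrm{fib}\big(\Phi(P)\to\widehat{\Phi_{\leq0}}(P,Z)\big).$$
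There is a natural map $H\to\widehat{\Phi_{\geq1}}$. We claim that its adjoint $H_!\to\Phi_{\geq1}$ is an equivalence modulo $p$.

For $x:P\to A$, let $Z_x$ be the closure of its image. The functor $(P,x)\mapsto(P,Z_x,x)$ is right adjoint to the forgetful functor, so it is cofinal. Among the pairs $(P,x)$, those with $x$ surjective on $\pi_0$ are cofinal too. Indeed, if $P^0\to A$ is one of them, the zigzag $P'\to P'\otimes P^0\leftarrow P\otimes P^0$ contracts the category of those under a given $P$. For such $x$, Lemma \ref{nil} gives
$$H(P,Z_x)=\mathrm{fib}(\Phi(P)\to\Phi_{\leq0}(A)).$$
The category of all $(P,x)$ is sifted with colimit $A$, and $\Phi/p$ preserves this colimit. This proves the claim.

As $G$ is $p$-complete, the composite
$$\Map(\Phi_{\geq1},G)\to\Map(\widehat{\Phi_{\geq1}},\widehat G)\to\Map(H,\widehat G)=\Map(H_!,G)$$
is an equivalence. Its middle term is contractible. \epf

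\begin{lem}\label{rational}
Let $V=\mathbb{R}\Hom_\ZZ(\mathbb{Q},-)$. For $A\in\mathcal{A}$, the complex $VG_1(A)$ is $0$-truncated.
\end{lem}
\pf On polynomial algebras, the map $\pi(a_0\otimes\dots\otimes a_n)=a_0\,da_1\wedge\dots\wedge da_n$ satisfies $\pi b=0$ and $\pi B=(n+1)d\pi$, and it induces $n!$ on $\HH_n=\Omega^n$ \cite[\S\S 1.3, 2.3]{lo}. We thus have filtered maps of mixed complexes
$$(CH_*,B)\xrightarrow{\ \pi\ }\Big(\bigoplus\Omega^n[n],(n+1)d\Big)\xleftarrow{\ n!\ }\Big(\bigoplus\Omega^n[n],d\Big).$$
After left Kan extension the filtrations are complete, by connectivity, so $V$ inverts both maps. Consequently $VG_1(A)\simeq\prod_{i\geq0}V\DR(A)[-2i]$ is a natural direct factor of
$$U(A):=(V\HH(A))^{tS^1}\simeq\prod_{i\in\ZZ}V\DR(A)[-2i].$$

The functor $V$ lowers connectivity by at most one. So $(V-)^{tS^1}$ commutes with limits of towers whose fibers have connectivity tending to infinity. Filter a square-zero extension $A\to A'$ as in Lemma \ref{nil}. Then $\Fil^n\HH(A)$ is $(n-1)$-connective. Its $n$-th graded piece is the part of weight $n$ of $\HH(A'\oplus M)$. For $n\geq1$ the circle action on it is induced from the cyclic group $C_n$, as for any graded algebra. This remains true after applying $V$, and the result is rational, so its Tate construction vanishes. Thus $U$ inverts square-zero extensions. By the Postnikov tower, it inverts $A\to(\pi_0A)_{red}$. So does its factor $VG_1$.

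Choose $x:P\to A$ surjective on $\pi_0$. The algebras $P_n$ attached to $(P,Z_x)$ have the same reduction as $A$. Hence $VG_1(A)\simeq V\widehat{G_1}(P,Z_x)$, which is $0$-truncated by (\ref{G}) and (\ref{disc}). \epf

\noindent\textbf{Proof of Proposition \ref{lift}.} We must show that the composite of $\xi$ with $\HC^-\to G_1$ is null. Use the fiber sequence
$$VG_1\longrightarrow G_1\longrightarrow\prod_p(G_1)^\wedge_p.$$
The source of $\xi$ is $1$-connective, as $d\geq1$. Its map to $(G_1)^\wedge_p$ factors through $\Phi$ by the definition of $\ch$, hence through $\Phi_{\geq1}$. This map is null by Lemma \ref{retract}. The map to $G_1$ therefore lifts to $VG_1$, and the lift is null by Lemma \ref{rational}. \epf

\noindent\textbf{Proof of Theorem \ref{C}.} The involution
$$\iota(a_0\otimes a_1\otimes\dots\otimes a_n)=(-1)^{n(n+1)/2}\,a_0\otimes a_n\otimes\dots\otimes a_1$$
commutes with $b$ and anticommutes with $B$ \cite[\S 5.2]{lo}. With $\iota(u)=-u$, it acts on $\HC^-$ and preserves the filtration. It acts by $(-1)^n$ on $\HH_n=\Omega^n$, hence by $-1$ on $\Fil^1/\Fil^2$. So $1+\iota$ maps $\Fil^1$ to $\Fil^2$. Moreover $b_2\iota=-\sw b_2$.

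By Proposition \ref{lift}, the universal object defines a class $\tilde\xi\in H^{-d}(\Fil^1\HC^-(\mathcal{M}_\CC))$, where the value on a stack is the limit over its affine points. Let $\omega\in H^{4-d}(\DR^{\geq2}(\mathcal{M}_\CC))$ be the image of $\frac12(1+\iota)\tilde\xi$. By Lemma \ref{at}, $b_2\tilde\xi$ is the pairing $\tr(xy)$ on $\End(E)[1]$, with our sign convention. It is antisymmetric, by cyclicity of the trace. Hence
$$\pol(\omega)=\tfrac12(1-\sw)\,b_2\tilde\xi=b_2\tilde\xi.$$
This pairing is perfect, because the hypothesis on $\tr$ passes from $\CC$ to perfect $\CC\otimes A$-modules by base change, cones and retracts. \epf

\section{Examples and applications}

We now prove Theorem \ref{A}. In the first two subsections, all the forms obtained have the trace pairing as polarization.

\subsection{Calabi--Yau schemes and oriented manifolds}

A scheme $X$ as in Theorem \ref{A}(1) is oriented of degree $d$ by Grothendieck duality, and it is connected. Proposition \ref{van} and Theorem \ref{B} give the first assertion of (1). Over a field, this leaves only surfaces in characteristic $2$, which are treated in Proposition \ref{enr}.

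A closed connected oriented $d$-manifold has the homotopy type of a finite complex. By Poincar\'e duality with local coefficients, the corresponding constant stack over $\ZZ$ is oriented of degree $d$, and it is connected. Its Wu class vanishes over $\ZZ$ by Proposition \ref{van}(a), and so over every ring by base change. Taking the product over connected components proves Theorem \ref{A}(3).

\subsection{Flat connections}

Let $Y$ be as in Theorem \ref{A}(2). Let $X=Y_{DR}$ be the quotient of $Y$ by the formal groupoid which is the union of the nilpotent divided power neighborhoods of the diagonal. In characteristic zero this is the usual de Rham stack. These neighborhoods are finite and locally free over $Y$, and their duals form the ring $\mathcal{D}_Y$ of divided power differential operators, whose modules are the modules with flat connection \cite[\S 4]{bo}. By descent, perfect complexes on $X_A$ are the $\mathcal{D}_Y\otimes A$-modules that are perfect over $Y_A$. No condition is imposed on $p$-curvature.

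By the Spencer resolution, $C(X_A,E)$ is the cohomology of the de Rham complex $E\otimes\Omega^\bullet_Y$, for any $\mathcal{D}_Y\otimes A$-module $E$. It has a finite multiplicative filtration with graded pieces $C(Y_A,E\otimes\Omega^i_Y)[-i]$. This gives condition (1) of Definition \ref{or}. The Serre trace induces $H^{2d}_{DR}(Y/k)\simeq k$ \cite{st}, and condition (2) follows from Serre duality on the graded pieces. So $X$ is oriented of degree $2d$, with $C=\DR(Y)$. Theorem \ref{A}(2) follows from Theorem \ref{B} and the next statement.

\begin{prop}
For every ring $k$ and every $d\geq1$, we have $w(Y_{DR})=0$.
\end{prop}
\pf The product of forms extends $s$ to $s_h:\wedge^2_hT\to k[2-2d]$. Let $\theta$ be its restriction to $\Delta(T)$. By Proposition \ref{mu}, $\theta$ vanishes on $\Delta(\DR^{\geq1}(Y)[1])$. As $\Delta$ is exact, $\theta$ factors through $\Delta(C(Y,\OO_Y)[1])$, which is $(1-d)$-connective. If $d\geq2$ then $1-d>2-2d$, so $\theta=0$ and $s$ factors through $\wedge^2T$.

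If $d=1$, then $T=k[1]\oplus H^1_{DR}(Y/k)\oplus k[-1]$ with projective middle term. On the two outer summands $s$ has the form $\beta-\sw\beta$. It remains to see that the cup product on $H^1_{DR}$ is alternating. This can be checked locally on $k$. The stack of smooth proper curves is smooth over $\ZZ$, so we may assume that $k$ has no $2$-torsion. The claim then follows from antisymmetry. \epf

\subsection{The exceptions}

\begin{prop}\label{enr}
Let $k$ be a field of characteristic $2$, and $X$ a smooth, proper, geometrically connected surface with $\omega_X\simeq\OO_X$. If $X$ is not an Enriques surface, $\Perf(X)$ is $0$-shifted symplectic. If it is, $\Perf(X)$ has no non-degenerate $2$-form of any degree.
\end{prop}
\pf We have $T=k[1]\oplus H^1(X,\OO)\oplus k[-1]$ and $h^1(\OO)=2-\chi(\OO)$. By the classification of Bombieri and Mumford \cite{bm}, applied over $\bar k$, $\chi(\OO)$ is $2$ for K3 surfaces, $1$ for Enriques surfaces and $0$ in all other cases. So $h^1(\OO)$ is odd exactly for Enriques surfaces.

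A non-degenerate $2$-form of degree $n$ gives $T\simeq T^\vee[n]$ at the point $\OO_X$, so $n=0$. Its restriction to the summand $H^1(X,\OO)$ is then a non-degenerate alternating form, and $h^1(\OO)$ is even. This proves the second claim.

Suppose that $h^1(\OO)$ is even. The parity of the rank splits $\Perf(X)$ into two open and closed substacks. We apply (\ref{omega}) to each, recalling that $\det$ has derivative $\Tr$.

In even rank take $q=0$. The polarization of $\omega_0$ is
$$\tp_X(x,y)-s(\Tr x,\Tr y)=\tp_X((1-\varepsilon)x,y),\qquad\varepsilon(x)=\Tr(x)\,\mathrm{id}_E.$$
It is perfect, since $\varepsilon^2=\mathrm{rk}(E)\,\varepsilon=0$.

In odd rank choose $q\in H^0(\wedge^2T^\vee)$ with $\pol(q)$ perfect: pair the two outer summands of $T$, and take any symplectic form on $H^1(X,\OO)$. We have $\Tr(\mathrm{id}_E)=1$, so $\End E=\OO\oplus\End_0E$, where $\End_0E$ is the fiber of the trace. This splitting is orthogonal for both $\tp_X$ and $\pol(\omega_q)$. The latter equals $\pol(q)$ on the first summand and $\tp_X$ on the second, so it is perfect. \epf

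Enriques surfaces with trivial canonical bundle exist precisely in characteristic $2$, where they are the non-classical ones \cite{bm}. This completes the proof of Theorem \ref{A}. Finally, the hypothesis $d\geq1$ cannot be dropped.

\begin{prop}\label{point}
Over a non-zero ring $k$, the stack $\Perf$ has a shifted symplectic structure if and only if $2$ is invertible in $k$.
\end{prop}
\pf If $2$ is invertible, apply Theorem \ref{B} to $X=\Spec k$. Conversely, the tangent complex at $\OO$ is $T=k[1]$, so the shift must be $2$. By d\'ecalage \cite[I.4.3.2]{il}, the map $T\otimes T\to\wedge^2T$ is the shift by $2$ of the map from $k\otimes k$ to the divided square $\Gamma^2(k)\simeq k$. This is multiplication by $2$. A perfect pairing factors through it only if $2$ is a unit. \epf

\end{document}
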